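\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{THEOREM}
\newtheorem{lem}{LEMMA}
\newenvironment{pf}{\par\noindent{\bf PROOF}\quad}{\hfill$\square$\par\medskip}
\newcommand{\Hdt}{\operatorname{Hdt}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Sharp bounds on the size and the degree\\ of a Janet basis of a $D$-module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Put $N=2n$ for the Weyl algebra and $N=n$ for the algebra of differential
operators in $n$ variables, and fix $N\ge3$. For submodules of a free module of
rank $l$ generated in degrees at most $d$, we find the worst-case order of growth
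of a Janet basis as $dl\to\infty$. The number of elements grows as
$(dl)^{2^{N-2}}\log(dl)$. The degree grows as $(dl)^{2^{N-1}}$ for arbitrary
admissible orders and as $(dl)^{2^{N-2}}$ for degree compatible ones.
\end{abstract}

\section*{Introduction}

Let $F$ be a field of characteristic zero and $D_i=\partial/\partial X_i$. We
consider the Weyl algebra $A=F[X_1,\dots,X_n,D_1,\dots,D_n]$, filtered by the total
degree, and the algebra of differential operators
$B=F(X_1,\dots,X_n)[D_1,\dots,D_n]$, filtered by the degree in $D_1,\dots,D_n$. The
letter $R$ stands for either of them. Put $N=2n$ if $R=A$ and $N=n$ if $R=B$.

Chistov and Grigoriev \cite{CG} proved that a left submodule $I\subset R^l$
generated in degrees at most $d$ has a Janet (that is, Gr\"obner) basis whose degrees
and number of elements are less than $(dl)^{2^{O(n)}}$. For left ideals of $A$,
Aschenbrenner and Leykin \cite{AL} obtained the degree bound
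$2(d^2/2+d)^{2^{N-1}}$, of order $d^{2^N}$, by the method of Dub\'e \cite{Dube}. Over
a polynomial ring in $N$ variables, Liang \cite{Liang} proved the degree bound
$2(dl)^{2^N}$ for modules. Hashemi, Parnian and Seiler \cite{HPS} proved a bound of
order $d^{2^{N-2}}$ for homogeneous polynomial ideals, which gives $d^{2^{N-1}}$ for
arbitrary ones. A bound on the number of elements follows from a degree bound by
counting monomials, but this multiplies the exponent by about $N$. The lower bounds
of Mayr--Meyer type \cite{MM}, \cite{Yap}, applied to operators with constant
coefficients, have exponent about $2^{n/2}$.

We determine the order of growth of both quantities in the theorem of \cite{CG}. The
number of elements turns out to be only about the {\it square root} of the largest
possible degree. Below, $d,l\ge1$, logarithms are natural, and $C_N$, $c_n$ denote
positive constants depending only on the index.

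\begin{thm}\label{t1}
Let $N\ge2$ and $\Delta=((l+1)d)^{2^{N-2}}$. For every admissible order, a submodule
$I\subset R^l$ generated in degrees at most $d$ has a Janet basis such that
\begin{itemize}
\item[(a)] the number of its elements is at most $C_N\,\Delta\log\Delta$;
\item[(b)] their degrees are at most $\Delta^2$;
\item[(c)] their degrees are less than $4\Delta$ if the order is degree compatible.
\end{itemize}
\end{thm}

Part (b) is the counterpart for $D$-modules of the bound of \cite{HPS}, and serves as
a first step towards (a) and (c). All three bounds, including the logarithm, are
attained up to a factor depending on $N$. This holds in both algebras and for every
$l$, in particular for left ideals of the Weyl algebra.

\begin{thm}\label{t2}
Let $N\ge3$, $dl\ge 2N4^N$ and $\Delta_0=(dl/4)^{2^{N-2}}$. Among the submodules of
$R^l$ generated in degrees at most $d$ there are
\begin{itemize}
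\item[(a)] one for which, for some degree compatible admissible order, every Janet
basis has at least $\frac1{10}\Delta_0\log\Delta_0$ elements and contains an element
of degree at least $\Delta_0$;
\item[(b)] one for which, for some admissible order, every Janet basis contains an
element of degree at least $\Delta_0^2$.
\end{itemize}
\end{thm}

For the algebra $B$, no choice of the order improves on Theorem~\ref{t1}(c).

\begin{thm}\label{t3}
Let $n\ge3$ and let $dl$ be sufficiently large in terms of $n$. There is a submodule of
$B^l$ generated in degrees at most $d$ such that, for every admissible order, each of
its Janet bases contains an element of degree at least $c_n(dl)^{2^{n-2}}$.
\end{thm}

We do not know whether Theorem~\ref{t3} has an analogue for $A$ with the exponent
$2^{2n-2}$. We make no claim of sharpness for $N\le2$, or when $dl$ is small compared
with the thresholds above.

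\medskip
The plan of the proofs is as follows. As in \cite{Dube} and \cite{AL}, we start from the
fact that the Hilbert series of a submodule and of its quotient have a known sum. This
bounds the parameters of the associated lex-segment ideals (Sections~\ref{s2} and
\ref{s3}). In particular, these ideals miss at most $\Delta^2$ monomials of their
saturations. Gotzmann's persistence theorem turns this into the degree bound
$4\Delta$. For (a) we show that only $C_N\Delta s$ of the missing monomials have degree
at most $s$, while a generator of degree $s$ usually accounts for about $s$ of them
(Section~\ref{s4}).

For Theorem~\ref{t2} we iterate general projections of an arrangement of subspaces of
codimension two. Each projection roughly squares the number of subspaces
(Section~\ref{s5}). The use of double loci and partial elimination ideals to study
lexicographic initial ideals is due to Green \cite{Green} and to Conca and Sidman
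\cite{CS}, who treated space curves and sets of points. Over the Weyl algebra,
Theorem~\ref{t2}(b) needs a different mechanism: a nonzero commutator creates an
embedded component along each double locus (Section~\ref{s6}). The examples are
assembled in Section~\ref{s7}, and the logarithm comes from a lemma on points in the
plane, proved in the Appendix. Theorem~\ref{t3} is proved in Section~\ref{s8}.

\section{Janet bases and leading monomials}\label{s1}

If $R=A$, put $K=F$, $x_{2i-1}=D_i$, $x_{2i}=X_i$. If $R=B$, put $K=F(X_1,\dots,X_n)$,
$x_i=D_i$. Let $\ep_1,\dots,\ep_l$ be the standard basis of $R^l$. The monomials
$x^\alpha\ep_v$, with the $X_i$ written to the left, form a basis of the left
$K$-space $R^l$. We identify them with the monomials of $S^l$, where
$S=K[x_1,\dots,x_N]$ is the commutative polynomial ring.

A linear order on monomials is {\it admissible} if in $S^l$ always $w\le x^\alpha w$,
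and $w<w'$ implies $x^\alpha w<x^\alpha w'$. It is {\it degree compatible} if
$\deg w<\deg w'$ implies $w<w'$. Let $\Hdt(f)$ be the greatest monomial of $f\ne0$. Since
$\Hdt(x^\alpha f)=x^\alpha\Hdt(f)$, the leading monomials of the elements of $I$ span a
monomial submodule
\[
\Hdt(I)=U_1\ep_1\oplus\dots\oplus U_l\ep_l\subset S^l .
\]
A {\it Janet basis} of $I$ is a finite family in $I$ whose leading monomials generate
$\Hdt(I)$. Its least possible size is the number of minimal generators of $\Hdt(I)$.
We need the following form of Buchberger's criterion.

\begin{lem}\label{crit}
Let the order be degree compatible and let $I$ be generated in degrees $\le s$. Suppose
that $\Hdt(I)$ has no minimal generator of degree $s+1$, and that the syzygies of its
minimal generators of degrees $\le s$ are generated in degrees $\le s+1$. Then
$\Hdt(I)$ is generated in degrees $\le s$.
\end{lem}

\begin{pf}
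Choose $f_i\in I$ with these generators as leading monomials. By division, every
nonzero $f\in I$ of degree $\le s+1$ is a sum $\sum a_if_i$ with
$\Hdt(a_if_i)\le\Hdt(f)$. In particular the $f_i$ generate $I$. Write an arbitrary
nonzero $f\in I$ as $\sum a_if_i$ with $w=\max\Hdt(a_if_i)$ least possible. If
$w>\Hdt(f)$, the top terms form a syzygy. Express it through multihomogeneous syzygies
of degrees $\le s+1$. Each of them, evaluated on the $f_i$, gives an element of degree
$\le s+1$ in which the top terms cancel. Dividing these elements by the $f_i$ and
substituting, we decrease $w$. This contradiction shows that $w=\Hdt(f)$.
\end{pf}

\section{Lex-segment ideals}\label{s2}

Let $\fb\ne0$ be a homogeneous ideal of $P=K[y_1,\dots,y_\nu]$, possibly the unit ideal,
and let $h(\fb)=\sum_s\dim(P/\fb)_s\,t^s$. Let $L_s$ be spanned by the $\dim\fb_s$
lexicographically greatest monomials of degree $s$, where $y_1>\dots>y_\nu$. We use two
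classical theorems, see \cite{Green}.
\begin{itemize}
\item (Macaulay) $\dim P_1\fb_s\ge\dim P_1L_s$. Hence $L=\bigoplus L_s$ is an ideal, and
in each degree it has at least as many minimal generators as $\fb$.
\item (Gotzmann \cite{Got}) If $\dim P_1\fb_s=\dim P_1L_s$, then the ideal generated by
$\fb_{\le s}$ is $s$-regular. In particular its syzygies are generated in degrees
$\le s+1$.
\end{itemize}

Let $(e_1,\dots,e_{\nu-1})$ be the lexicographically least of the vectors
$(\alpha_1,\dots,\alpha_{\nu-1})$ with $y^\alpha\in L$. The ideal $L^*=L:y_\nu^\infty$ is
spanned by all $y^\alpha$ with
$(\alpha_1,\dots,\alpha_{\nu-1})\ge_{\rm lex}(e_1,\dots,e_{\nu-1})$, and it agrees with
$L$ in large degrees. Put
\[
q_s=\dim(L^*/L)_s,\qquad e_\nu=\sum_sq_s,\qquad g_c=e_1+\dots+e_c .
\]
We write $e_c(\fb)$, $g_c(\fb)$, $q_s(\fb)$ when the ideal varies. For $\nu\ge2$,
\[
L^*=\bigoplus_{c<\nu}\mu_cK[y_c,\dots,y_\nu],
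\]
where $\mu_c=y_1^{e_1}\cdots y_c^{e_c}\cdot y_c$ for $c<\nu-1$ and
$\mu_{\nu-1}=y_1^{e_1}\cdots y_{\nu-1}^{e_{\nu-1}}$. The ideal $L^*$ is generated in degrees
$\le g_{\nu-1}$, because $\mu_{\nu-1}$ divides $\mu_c$ when $g_c=g_{\nu-1}$. Sorting the
monomials outside $L^*$ by the first index $c$ with $\alpha_c<e_c$ gives
\begin{equation}\label{e1}
h(\fb)=\sum_{c=1}^{\nu-1}\ \sum_{g_{c-1}\le j<g_c}\frac{t^j}{(1-t)^{\nu-c}}+\sum_sq_st^s .
\end{equation}
For $0\le c<\nu$, let $h^{>c}(\fb)$ be the right side of (\ref{e1}) without the first $c$
terms of the outer sum. This series has nonnegative coefficients.

\begin{lem}\label{lex}
\begin{itemize}
\item[(i)] If $s\ge g_{\nu-1}$ and $q_s=0$, then $\fb$ is generated in degrees $\le s$.
In particular, $\fb$ is always generated in degrees $\le g_\nu$.
\item[(ii)] Let $\nu\ge2$, $s\ge1$ and $q_s\le s-g_{\nu-1}$. Then $q_{s+1}\le q_s$. In case
of equality, $\fb_{s+1}=P_1\fb_s$ and the ideal generated by $\fb_{\le s}$ is $s$-regular.
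\item[(iii)] Let $\fb'\supset\fb$, $1\le c\le\nu$ and
$h(\fb)-h(\fb')=(\lambda+O(1-t))(1-t)^{c-\nu}$. Then $e_i(\fb)=e_i(\fb')$ for $i<c$, and
$e_c(\fb)=e_c(\fb')+\lambda$.
\end{itemize}
\end{lem}

\begin{pf}
(i) The space $L_s=L^*_s$ generates $L^*_{\ge s}$, so $L$ is generated in degrees $\le s$.
At least one of the $e_\nu+1$ numbers $q_s$ with $g_{\nu-1}\le s\le g_\nu$ is zero.

(ii) The monomials of $L_s^*$ outside $L_s$ are the $q_s$ least ones, namely
$\mu_{\nu-1}y_{\nu-1}^iy_\nu^{s-g_{\nu-1}-i}$ with $i<q_s$. So $L_s$ is a component of the
ideal defined like $L^*$ with $e_{\nu-1}+q_s$ in place of $e_{\nu-1}$. That ideal is
generated in degrees $\le s$. Hence $P_1L_s$ has codimension $q_s$ in $L^*_{s+1}$, and
$q_{s+1}\le q_s$. Equality means $L_{s+1}=P_1L_s$, and the two theorems above apply.

(iii) Expand (\ref{e1}) in powers of $1-t$. The coefficient of $(1-t)^{i-\nu}$ is $e_i$ plus
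a function of $e_1,\dots,e_{i-1}$.
\end{pf}

The next lemma controls these parameters under dehomogenization. Its first part is a
variant of Hartshorne's inequalities \cite{Har} between lengths of primary components
and coefficients of the Hilbert polynomial.

\begin{lem}\label{deh}
Let $\fb\ne0$ be a monomial ideal of $P[y_0]$, and let $\fu\subset P$ be obtained from it by
putting $y_0=1$.
\begin{itemize}
\item[(i)] $e_c(\fu)\le e_c(\fb)$ for $1\le c\le\nu$.
\item[(ii)] If $0\le c<\nu$ and $s\ge g_c(\fb)$, then $\sum_{j\le s}q_j(\fu)$ is at most the
coefficient of $t^{2s}$ in $h^{>c}(\fb)$.
\end{itemize}
\end{lem}

\begin{pf}
Write $\fb=\bigoplus y_0^j\fb^{(j)}$. The ideals $\fb^{(j)}\subset P$ increase and equal
$\fu$ for $j\ge j_0$. Replace each of them by its lex-segment ideal. This keeps the
inclusions and all Hilbert series, so we may assume that $\fu=L$ is a lex-segment ideal.

(i) Let $L'\supset L$ be spanned by the $y^\alpha$ with
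$(\alpha_1,\dots,\alpha_{c-1})\ge_{\rm lex}(e_1(L),\dots,e_{c-1}(L))$. The Hilbert series of
$L'/L$ is $h^{>c-1}(L)$. For $\fb'=\fb+y_0^{j_0}L'[y_0]$ we get
\[
h(\fb)-h(\fb')=t^{j_0}h^{>c-1}(L)/(1-t)=(e_c(L)+O(1-t))(1-t)^{c-\nu-1}.
\]
Now use Lemma~\ref{lex}(iii) and $e_c(\fb')\ge0$.

(ii) Put $\fb'=\fb+y_0^sL^*[y_0]$. We claim that $e_i(\fb')=e_i(\fb)$ for $i\le c$; here we
may assume $c\ge1$. Keep any $c$ of the variables $y_0,\dots,y_\nu$ and put the others equal
to $1$. By (i), used repeatedly, and Lemma~\ref{lex}(i), the image of $\fb$ is generated in
degrees $\le g_c(\fb)\le s$. It contains the image of $y_0^{j_0}L$, and therefore that of
$y_0^sL$. The images of $L$ and $L^*$ coincide, since $L^*/L$ has finite length and at least
one of $y_1,\dots,y_\nu$ has become $1$. So $\fb$ and $\fb'$ have the same image. The
associated primes of $\fb'/\fb$ are generated by variables, so this module has codimension
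greater than $c$. The claim follows from Lemma~\ref{lex}(iii).

Consequently $h(\fb)-h(\fb')=h^{>c}(\fb)-h^{>c}(\fb')\le h^{>c}(\fb)$ coefficientwise.
Finally, the monomials $y_0^{2s-|\alpha|}y^\alpha$ with $y^\alpha\in L^*\setminus L$ and
$|\alpha|\le s$ lie in $\fb'\setminus\fb$.
\end{pf}

\begin{lem}\label{count}
For $\nu\ge2$, the number of minimal generators of a nonzero homogeneous ideal
$\fb\subset P$ is at most
\[
\nu+\nu\sum_{c=1}^{\nu-1}(g_c+1)^{\nu-c}+2\nu^3\sum_{s\ge1}q_s/s .
\]
\end{lem}

\begin{pf}
By Macaulay's theorem it suffices to treat $L$. Let $W$ be the set of monomials of
$L^*\setminus L$ not divisible by $y_\nu$. A minimal generator of $L$ is one of the $\mu_c$,
or has the form $y_iw'$ with $w'\in L^*\setminus L$. Putting $y_\nu=1$ is injective on
minimal generators and takes $w'$ into $W$. So there are at most $\nu+\nu|W|$ generators.

Write $w\in W$ as $\mu_cw''$, where $w''$ is a monomial in $y_c,\dots,y_{\nu-1}$. For each
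$c$, at most $(g_c+1)^{\nu-c}$ of them have $\deg w''\le g_c$. For any other $w$, of degree
$s$, we have $s\ge1$ and $\deg w''\ge s/2$. So some $y_p$ occurs in $w''$ with exponent at
least $s/2\nu$. The monomials $w(y_\nu/y_p)^i$, $0\le i\le s/2\nu$, lie in $L^*$. They do not
exceed $w$, so they lie outside $L$. Any one of them, together with $p$, determines $w$.
Hence there are at most $2\nu^2q_s/s$ such $w$ of degree $s$.
\end{pf}

\section{The Hilbert series of a homogenized presentation}\label{s3}

Let $f_1,\dots,f_k$ generate $I$ and have degrees $\le d$. Let $R_s$ be the space of
operators of degree $\le s$, and put $J_s=\sum_iR_{s-d}f_i\subset R_s^l$. Then
$I=\bigcup J_s$, and $J_{s+1}$ contains $J_s$ and all $x_iJ_s$. Therefore the monomials
$x_0^{s-\deg w}w$, where $w=\Hdt(f)$ and $0\ne f\in J_s$, span a submodule
$\bigoplus_v\widetilde U_v\ep_v$ of $S[x_0]^l$. Its component of degree $s$ has dimension
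$\dim_KJ_s$. Putting $x_0=1$ takes $\widetilde U_v$ to $U_v$.

Now take the leading monomials of the kernel of the map $R^k\to I$ given by the $f_i$, for
any degree compatible order on $R^k$. They generate $k$ monomial ideals
$Z_1,\dots,Z_k$ of $S[x_0]$, and $\dim_KJ_s=\sum_i\dim(S[x_0]/Z_i)_{s-d}$. Thus
\[
\sum_vh(\widetilde U_v)+t^d\sum_ih(Z_i)=l\,(1-t)^{-N-1},
\]
where a zero ideal has $h=(1-t)^{-N-1}$. Comparing the poles at $t=1$, we see that exactly $l$
of these ideals are zero. Let $r\le l$ of them be among the $Z_i$. Substituting (\ref{e1}),
with $\nu=N+1$, for all the others, we obtain
\begin{equation}\label{e2}
\sum_{c=1}^N(1-t)^c\sum_{j\in\cD_c}t^j+(1-t)^{N+1}Q(t)=r(1-t^d).
\end{equation}
Here the multiset $\cD_c$ is the union of the integer intervals $[g_{c-1},g_c)$ of the nonzero
ideals, and the polynomial $Q$ is the sum of their series $\sum q_st^s$. The contributions of
the $Z_i$ are shifted by $d$. Put
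\[
b_c=d+|\cD_1|+\dots+|\cD_c|,\qquad \beta_c=((l+1)d)^{2^{c-1}},
\]
so that $\Delta=\beta_{N-1}$ and $\Delta^2=\beta_N$. Every interval in $\cD_c$ starts at or
below $b_{c-1}$. Placing these intervals one after another in $[b_{c-1},b_c)$ gives
\begin{equation}\label{e3}
\sum_{j\in\cD_c}\binom ji\le\binom{b_c}{i+1},\qquad i\ge0 .
\end{equation}

\begin{lem}\label{num}
For $1\le c\le N$ we have $b_c\le\beta_c$. Hence
$\sum_vg_c(U_v)\le\sum_vg_c(\widetilde U_v)\le\beta_c$, the sums being taken over the $v$ with
$U_v\ne0$.
\end{lem}

\begin{pf}
Compare the coefficients of $(1-t)^c$ in (\ref{e2}):
\[
\sum_{i=0}^{c-1}(-1)^i\sum_{j\in\cD_{c-i}}\binom ji=(-1)^{c-1}r\binom dc .
\]
So $b_1=(r+1)d\le\beta_1$, and $b_2\le b_1+\binom{b_1}2\le\beta_2$ by (\ref{e3}). For $c\ge3$,
induction gives
\[
b_c\le\beta_{c-1}+\binom{\beta_{c-1}}2+\sum_{3\le i<c}\binom{\beta_{c-i}}{i+1}+l\binom dc
\le\Bigl(\frac58+\sum_{i\ge3}\frac1{(i+1)!}+\frac16\Bigr)\beta_c<\beta_c .
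\]
We used $\beta_{c-1}\ge4$, $\beta_{c-i}^{\,i+1}\le\beta_c$ and $ld^c\le\beta_c$. The last
assertion follows from Lemma~\ref{deh}(i).
\end{pf}

\section{Proof of Theorem~\ref{t1}}\label{s4}

For each minimal generator of $\Hdt(I)$ choose an element of $I$ of least degree with this
leading monomial. We show that this Janet basis has all three properties. Sums over $v$ are
taken over the $v$ with $U_v\ne0$. Put $q_s=\sum_vq_s(U_v)$ and $G(s)=\sum_{j\le s}q_j$. By
Lemma~\ref{num},
\begin{equation}\label{e4}
g_{N-1}(U_v)\le\Delta,\qquad G(s)\le\Delta^2\quad\text{for all }s .
\end{equation}

{\bf Part (b).} Comparison of degrees in (\ref{e2}) gives $\deg Q<b_N$. By
Lemma~\ref{lex}(i), every $\widetilde U_v$ is generated in degrees $\le b_N\le\Delta^2$. So
each minimal generator of $\Hdt(I)$ is the leading monomial of an element of $J_{\Delta^2}$.

\medskip
{\bf Part (c).} By (\ref{e4}) there is $s_0\in[2\Delta,3\Delta)$ with $q_{s_0}\le\Delta$. By
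Lemma~\ref{lex}(ii) and induction on $s$, each sequence $q_s(U_v)$ is nonincreasing for
$s\ge s_0$. Their sum can drop at most $\Delta$ times. So there is $s\in[s_0,4\Delta)$ with
$q_{s+1}(U_v)=q_s(U_v)$ for all $v$. By Lemma~\ref{lex}(ii) again, the hypotheses of
Lemma~\ref{crit} hold for this $s$. Thus $\Hdt(I)$ is generated in degrees less than
$4\Delta$. For a degree compatible order $\deg f=\deg\Hdt(f)$, and (c) follows.

\medskip
{\bf Part (a).} The main point is the estimate
\begin{equation}\label{e5}
G(s)\le C_N\,\Delta s,\qquad 1\le s\le\Delta .
\end{equation}
Let $c\ge0$ be least with $s\le\beta_{c+1}$. Then $c\le N-2$, and $s>\beta_c\ge b_c$ if
$c\ge1$. By Lemma~\ref{deh}(ii) and (\ref{e2}), $G(s)$ is at most the coefficient $\gamma$ of
$t^{2s}$ in $\Phi(t)(1-t)^{-N-1}$, where
\[
\Phi(t)=r(1-t^d)-\sum_{i=1}^c(1-t)^i\sum_{j\in\cD_i}t^j=\sum_{p>c}\phi_p(1-t)^p .
\]
We claim that $\gamma\le C_N\beta_{c+1}s^{N-c-1}$. If $c=0$, then
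$\gamma\le ld\binom{2s+N-1}{N-1}$, as required. Let $c\ge1$. Since $\deg\Phi\le b_c+c$, the
terms with $p>N$ contribute a polynomial of degree less than $s$. Hence
\[
\gamma=\sum_{p=c+1}^N\phi_p\binom{2s+N-p}{N-p}.
\]
By (\ref{e3}) and the inequality $p-i+1\le2^{c-i}(p-c+1)$,
\[
|\phi_p|\le l\binom dp+\sum_{i=1}^c\beta_i^{\,p-i+1}\le(c+1)\beta_c^{\,p-c+1}
\le(c+1)\beta_{c+1}s^{p-c-1}.
\]
This proves the claim. Since $j\le2^{j-1}$ for $j\ge1$, we have
\begin{equation}\label{e6}
\beta_i^{\,N-i}\le\Delta,\qquad1\le i<N .
\end{equation}
So $\beta_{c+1}s^{N-c-1}\le\beta_{c+1}^{N-c-1}s\le\Delta s$, which gives (\ref{e5}).

Summation by parts, (\ref{e4}) and (\ref{e5}) now yield
\[
\sum_{s\ge1}\frac{q_s}s\le\sum_{s\ge1}\frac{G(s)}{s(s+1)}\le C_N\Delta\log\Delta+\Delta .
\]
Also $\sum_v(g_c(U_v)+1)^{N-c}\le(\beta_c+l)^{N-c}\le2^N\Delta$ for $1\le c<N$, by
Lemma~\ref{num} and (\ref{e6}). Summing the bound of Lemma~\ref{count} over the ideals $U_v$
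gives (a). This completes the proof of Theorem~\ref{t1}.

\section{Projections of arrangements of codimension two}\label{s5}

From now on $V$ is an $F$-space of finite dimension at least $3$ with an alternating form
$\omega$, and $S$ is the symmetric algebra of $V$. We fix a subspace $T\subset\ker\omega$ which
is either $0$ or a line $F\tau$. ``General'' means lying in a suitable nonempty Zariski open
set. We denote by $V'=\ker o$ a general hyperplane containing $T$, where $o\in V^*$. Let $S'$ be
its symmetric algebra, so $S=S'[x]$ for any $x\in V\setminus V'$.

A {\it plane} is a two-dimensional subspace $E\subset V$ with $E\cap T=0$. It generates a prime
ideal $(E)\subset S$. Let $u_E$ span $E\cap V'$. For a finite set $\cE$ of planes, the forms
$u_E$ are pairwise nonproportional and lie outside $T$. Call a pair of planes {\it good} if
\[
E_1\cap E_2=0,\qquad E_1+T\ne E_2+T,\qquad \omega(E_1,E_2)\ne0 .
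\]
The last condition is omitted if $\omega=0$. Put
\[
\cE'=\{\langle u_{E_1},u_{E_2}\rangle:\ E_1,E_2\in\cE\text{ form a good pair}\}.
\]

Write a nonzero homogeneous ideal $\fb\subset S$ as $\varphi\fa$, where $\varphi$ is the greatest
common divisor of its elements. We call $\fa$ the {\it primitive part} of $\fb$; its zero set has
codimension at least two. We say that $\fb$ {\it carries} $\cE$ if $\fa S_{(E)}=(E)S_{(E)}$ for
all $E\in\cE$.

\begin{lem}\label{proj}
Let $\fb=\varphi\fa$ carry $\cE$. Then $S/\fa$ is finite over $S'$. For a good pair
$E_1,E_2\in\cE$, the forms $u_i=u_{E_i}$ span a plane containing no other $u_E$, $E\in\cE$, and
$\omega(u_1,u_2)\ne0$ unless $\omega=0$. With $O=S'_{(u_1,u_2)}$, the natural map
\begin{equation}\label{e7}
(S/\fa)\otimes_{S'}O\longrightarrow\bigl(S/(E_1)\times S/(E_2)\bigr)\otimes_{S'}O
=O/(u_1)\times O/(u_2)
\end{equation}
is an isomorphism.
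\end{lem}

\begin{pf}
The point $o$ is general in a subspace of codimension at most one, so it is not a zero of $\fa$.
This gives finiteness. Since $E_1$ and $E_2$ have different images in $V/T$, the pair $(u_1,u_2)$
is a general point of ${\mathbb P}(E_1)\times{\mathbb P}(E_2)$. Hence $u_2\notin E_1+T$, and
$\omega(u_1,u_2)\ne0$ unless $\omega=0$.

Let $k=\dim V$, and let $Y_i\subset V^*$ be the zero set of $E_i$. The kernel and the cokernel of
$S/\fa\to S/(E_1)\times S/(E_2)$ are supported on a closed set $Z$ of dimension $\le k-2$ which
contains neither $Y_1$ nor $Y_2$. Let $\Pi$ be the zero set of $u_1,u_2$. We claim that
$\dim(Z\cap\Pi)\le k-4$. A point outside $Y_1\cup Y_2$ lies in $\Pi$ for just one point of
${\mathbb P}(E_1)\times{\mathbb P}(E_2)$, so on this part of $Z$ the dimension drops by two. The
set $(Z\cap Y_1)\setminus Y_2$ has dimension $\le k-3$, and each of its points lies in $\Pi$ for
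just one point of ${\mathbb P}(E_2)$, so here it drops by one. The same holds with the indices
exchanged. Finally, $\dim(Y_1\cap Y_2)=k-4$.

By finiteness, every prime of $S/\fa$ over $(u_1,u_2)S'$ defines a subvariety of $\Pi$ of
dimension $k-3$. It does not lie in $Z$, so (\ref{e7}) is bijective. If a third form $u_E$
belonged to $\langle u_1,u_2\rangle$, then $(E)$ would give a third minimal prime of the ring
(\ref{e7}).
\end{pf}

Call $\cE$ an {\it $(m,\eta)$-web} if $|\cE|\ge m^2/4$ and there are $m$ pairwise
nonproportional forms in $V\setminus T$ such that each $E\in\cE$ is spanned by two of them, and
no proper subspace of $V$ contains more than $\eta m$ of them.

\begin{lem}\label{web}
If $\dim V\ge4$ and $\cE$ is an $(m,\eta)$-web with $\eta\le1/128$, then $\cE'$ is an
$(|\cE|,4\eta)$-web in $V'$, with the forms $u_E$.
\end{lem}

\begin{pf}
Let $E_1=\langle a,b\rangle$ and $E_2=\langle a',b'\rangle$ be spanned by forms of the web. If
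the pair is not good, then $a'\in\langle a,b\rangle+T$, or $b'\in\langle a,b,a'\rangle$, or
$\omega\ne0$ and $\omega(a,a')=0$. In the last case $a$ lies in the proper subspace $\ker\omega$,
or else $a'$ lies in the proper subspace $a^\perp$. So at most $4\eta m^4\le|\cE|^2/2$ ordered
pairs are not good. By Lemma~\ref{proj}, different unordered good pairs give different planes.
Hence $|\cE'|\ge|\cE|^2/4$.

No form of the web lies in $V'$. If $E=\langle a,b\rangle$ and $u_E$ lies in a proper subspace
$V''\subset V'$, then $b\in V''+Fa\ne V$. This happens for at most $\eta m^2\le4\eta|\cE|$ planes.
\end{pf}

For an ideal $\fb\subset S'[x]$, let $\fb_{[j]}\subset S'$ consist of the coefficients of $x^j$
in the elements of $\fb$ of $x$-degree $\le j$. These are the partial elimination ideals of
\cite{Green}. For a lexicographic order with $x$ greatest,
$\Hdt(\fb)=\bigoplus_jx^j\Hdt(\fb_{[j]})$. Consequently:
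\begin{itemize}
\item[$(*)$] for every minimal generator $w$ of $\Hdt(\fb_{[j]})$, some $x^iw$ is a minimal
generator of $\Hdt(\fb)$.
\end{itemize}

\begin{lem}\label{comm}
Let $\fb=\varphi\fa$ carry $\cE$, and let $\delta=\deg_x\varphi$. Then
\begin{itemize}
\item[(i)] $\fb_{[\delta]}\ne0$, and all its elements are divisible by $\prod_{E\in\cE}u_E$;
\item[(ii)] $\fb_{[\delta+1]}$ carries $\cE'$.
\end{itemize}
\end{lem}

\begin{pf}
The ideal $\fb_{[\delta+j]}$ is $\fa_{[j]}$ times the leading coefficient of $\varphi$. The ideal
$\fa_{[0]}=\fa\cap S'$ is nonzero by dimension, and lies in each $(E)\cap S'=(u_E)$. This gives (i).

The ideal $\fa_{[1]}$ is the annihilator of $x$ in the $S'$-module $S/(\fa+S')$. By (\ref{e7}),
the localization of this module at $(u_1,u_2)$ is the residue field of $O$. Choose $c_i\in V'$
with $x-c_i\in E_i$. The class of $x$ corresponds to $c_1-c_2$, which is not in
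$\langle u_1,u_2\rangle$ because $E_1\cap E_2=0$. So $\fa_{[1]}O=(u_1,u_2)O$.
\end{pf}

\section{Elimination in the homogenized Weyl algebra}\label{s6}

Let $H=H(V)$ be generated by $V$ in degree $1$ and a central element $\hbar$ of degree $2$, with
the relations $ab-ba=\omega(a,b)\hbar$ for $a,b\in V$. Thus $\hbar$ plays the role of $X_0^2$ in
\cite{CG}. The algebra $H$ is a Noetherian domain with $H/\hbar H=S$. Write $\bar f$ for the image
of $f$ in $S$. If $f=\hbar^jf_0$ with $\bar f_0\ne0$, put $\sigma(f)=\bar f_0$. The symbol $\sigma$
is multiplicative and extends to the skew field of fractions. For a left ideal $J$, the symbols of
its elements form, with $0$, an ideal $\sigma(J)$. It is the image of $J:\hbar^\infty$ in $S$.

We recall why $H$ can be localized at a prime $\fp\subset S$. Let $f,s\in H$ with
$\bar s\notin\fp$, and let $[f]$ be the class of $f$ in $M=H/Hs$. We have $sM\subset\hbar M$, so
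$s^j[f]\in\hbar^jM\cap H[f]$. The $\hbar$-torsion of $M/H[f]$ is killed by a fixed power of
$\hbar$. So for large $j$ we get $s^j[f]=\hbar g[f]$ with $g\in H$, that is,
$(s^j-\hbar g)f\in Hs$. Hence $\{s:\bar s\notin\fp\}$ is a left Ore set, and by symmetry a right
one. The localization $H_\fp$ is a Noetherian local ring with $H_\fp/\hbar H_\fp=S_\fp$.

\begin{lem}\label{node}
Let $u_1,u_2\in V$ satisfy $\omega(u_1,u_2)\ne0$. Put $\fp=(u_1,u_2)$ and $O=S_\fp$. Let $M$ be a
finitely generated $H$-module without $\hbar$-torsion, and let $J$ be the annihilator of
$z\in M$. Suppose that $(M/\hbar M)_\fp\cong O/(u_1)\oplus O/(u_2)$ with $z\mapsto(1,1)$. Then
$\sigma(J)O=u_1u_2\,\fp O$.
\end{lem}

\begin{pf}
Localize $M$ at $\fp$. Write $z=z_1+z_2$, where $z_1,z_2$ lift $(1,0),(0,1)$. Then
$u_iz_i=\hbar w_i$ for some $w_i\in M$, and
\[
u_1u_2z=\hbar w,\qquad w=\omega(u_1,u_2)z_1+u_2w_1+u_1w_2 .
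\]
By Nakayama's lemma $z$ and $w$ generate $M$. So $\hbar M\subset H_\fp z$. The kernel of
\[
O/\sigma(J)O=H_\fp z/\hbar H_\fp z\longrightarrow M/\hbar M
\]
is therefore
\[
\hbar M/\hbar H_\fp z\cong M/H_\fp z\cong\bigl(O/(u_1)\oplus O/(u_2)\bigr)/O(1,1)\cong O/\fp O .
\]
The same kernel equals $u_1u_2O/\sigma(J)O$, and the assertion follows.
\end{pf}

Put $H'=H(V')$. Then $H=\bigoplus_jH'x^j$ is a ring of differential polynomials over $H'$, so
$x$-degrees add and leading coefficients multiply. For a nonzero graded left ideal $J\subset H$,
let $J'\subset H'$ consist of $0$ and the leading coefficients of the nonzero elements of $J$ of
{\it least} $x$-degree. It is a nonzero graded left ideal. In contrast with Lemma~\ref{comm}, the
double loci appear already in this first ideal of leading coefficients.

\begin{lem}\label{weyl}
Let $\omega\ne0$ and $T=F\tau$, and let $\sigma(J)$ carry $\cE$. Then
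\begin{itemize}
\item[(i)] if $0\ne g\in J$ has least $x$-degree, $\sigma(g)$ is divisible by
$\prod_{E\in\cE}u_E$;
\item[(ii)] $\sigma(J')$ carries $\cE'$.
\end{itemize}
\end{lem}

\begin{pf}
Write $\sigma(J)=\varphi\fa$ with $\fa$ the primitive part. For (i) we prove that
$\sigma(g)\in\varphi\cdot(\fa\cap S')$. We may replace $J$ by $J:\hbar^\infty$, so that
$J\cap\hbar H=\hbar J$.

First we reduce to the case where $\tau$ does not divide $\varphi$. The ring $S_{(\tau)}$ is a
discrete valuation ring, so there is a homogeneous $f\in J$ such that $\bar f$ generates
$\sigma(J)S_{(\tau)}$. By Nakayama's lemma $J\subset H_{(\tau)}f$. Taking a common right
denominator for generators of $J$, we find $s\in H$ with $\bar s\notin(\tau)$ and
$Jf^{-1}s\subset H$. The right ideal $\{s\in H:Jf^{-1}s\subset H\}$ is graded, so $s$ may be taken
homogeneous. Put $\rho=f^{-1}s$. The graded left ideal $J\rho$ contains $s$ and satisfies
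$J\rho\cap\hbar H=\hbar J\rho$. We have $\sigma(J\rho)=\sigma(J)\sigma(\rho)$. For every $V'$ we
also have $(J\rho)'=J'\rho'$, where $\rho'$ is the corresponding fraction of leading coefficients.
So passing from $J$ to $J\rho$ changes neither the primitive parts nor the assertions to be
proved. This gives the reduction.

Now $\varphi(o)\ne0$ for general $o$, so we may take $\varphi$ monic in $x$, of degree $\delta$.
Consider the graded $H'$-module
\[
M=H\Big/\Bigl(J+\sum_{j<\delta}H'x^j\Bigr),
\]
and let $z$ be the class of $x^\delta$. Since $S=\varphi S\oplus\sum_{j<\delta}S'x^j$, we have
$M/\hbar M\cong S/\fa$ over $S'$, with $z\mapsto1$. By the graded Nakayama lemma, $M$ is finitely
generated. It has no $\hbar$-torsion. Indeed, let $g+p\in\hbar H$ with $g\in J$ and
$\deg_xp<\delta$. Then $\bar p=-\bar g$ is divisible by $\varphi$, so $\bar p=\bar g=0$ and
$g\in\hbar J$.

No nonzero element of $J$ has $x$-degree less than $\delta$, since its symbol is divisible by
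$\varphi$. On the other hand $S/\fa$ is a torsion $S'$-module, so the localization of $M$ at the
zero ideal of $S'$ vanishes. Thus $z$ has a nonzero annihilator. It follows that the least
$x$-degree in $J$ is $\delta$, and that $J'$ is the annihilator of $z$. The first fact gives
$\sigma(g)\in\varphi\cdot(\fa\cap S')$. The second gives (ii), by (\ref{e7}) and
Lemma~\ref{node} applied over $H'$.
\end{pf}

\section{Proof of Theorem~\ref{t2}}\label{s7}

Let $V_0\subset R$ be the $F$-span of $x_1,\dots,x_N$, with $\omega(a,b)=ab-ba$. This form is
nondegenerate for $A$ and zero for $B$. Put $V=V_0\oplus T$, where $T=0$ for part (a) and $T=F\tau$
for part (b).

\medskip
{\bf The modules.} We choose forms $a_{i,j}\in V$, $1\le i\le\max(l,2)$, $1\le j\le d$. They are
general, with one exception. If $R=A$ and $l=1$, the $a_{i,j}$ are general in $W_i$, where
\[
W_1=\langle X_1,D_1\rangle+T,\qquad W_2=\langle X_2,D_2,\dots,X_n,D_n\rangle+T .
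\]
Here $n\ge2$, since $N\ge3$. In all cases put
\[
f_i=a_{i,1}\cdots a_{i,d}\in H,\qquad\cE_0=\{\langle a_{i,j},a_{i',j'}\rangle:\ i\ne i'\}.
\]
Each of these planes contains exactly two of the forms.

For $l\ge2$, let $\cI$ be the kernel of
\[
H^l\to\bigoplus_iH/Hf_i,\qquad\ep_v\mapsto(1^{v-1},2^{v-1},\dots,l^{v-1}).
\]
The Vandermonde matrix is invertible, so $\cI$ is generated by $l$ elements of degree $d$. For
$l=1$, let $\cI=Hf_1+Hf_2$. In both cases $H^l/\cI$ has no $\hbar$-torsion. For $l=1$ this holds
because $\bar f_1,\bar f_2$ are coprime and their Koszul relation lifts to $f_1f_2=f_2f_1$.

Let $\bar\cI$ be the image of $\cI$ in $S^l$. Define $J\subset H$ by $J\ep_1=\cI\cap H\ep_1$, and put
\[
\fb=(\bar f_1,\bar f_2)\quad\text{if }l=1,\qquad
\fb=(\bar\cI+S\ep_1):\ep_2\quad\text{if }l\ge2 .
\]
Then $\fb$ carries $\cE_0$, and so does $\sigma(J)$ if $R=A$. For $l=1$ this is clear. For
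$l\ge2$, the localization of $S^l/\bar\cI$ at $(a_{i,j},a_{i',j'})$ is
$O/(a_{i,j})\oplus O/(a_{i',j'})$, where $O$ is the local ring. Here $\ep_1\mapsto(1,1)$ and
$\ep_2\mapsto(i,i')$. The quotient by $\ep_1$ is the residue field, generated by $\ep_2$. This
gives the claim for $\fb$, and Lemma~\ref{node} gives it for $\sigma(J)$.

\medskip
{\bf The webs.} Choose successively general hyperplanes
$V=V^{(0)}\supset V^{(1)}\supset\dots\supset V^{(N)}=T$. Put $p=\dim V-3$ and
$\cE_{i+1}=\cE_i'$ for $i<p$. We claim that $\cE_p$ is an $(m,\eta)$-web in the three-dimensional
space $V^{(p)}$, for some $\eta$, with
\begin{equation}\label{e8}
m\ge4(dl/4)^{2^p}.
\end{equation}
Outside the exceptional case, $\cE_0$ is an $(m_0,N/dl)$-web with $m_0=d\max(l,2)$. We have
$4^iN/dl\le1/128$ for $i\le N-3$. So Lemma~\ref{web} applies $p$ times and gives (\ref{e8}).

In the exceptional case $p\ge1$, and it suffices to show that $\cE_1$ is a $(d^2,2N/d)$-web. Two
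planes of $\cE_0$ without a common form $a_{i,j}$ are a good pair. So
$|\cE_1|\ge d^2(d-1)^2/2\ge d^4/4$. Scale the forms so that $o(a_{i,j})=1$. The new forms are then
$a_{1,j}-a_{2,j'}$. A hyperplane of $V'$ is cut out by some $\lambda\in V^*\setminus Fo$. For
$c\in F$, let $n_{i,c}$ be the number of $j$ with $\lambda(a_{i,j})=c$. If both $n_{1,c}$ and
$n_{2,c}$ were at least $N$, then $\lambda-co$ would vanish on $W_1+W_2=V$. So the number of new
forms in the hyperplane is
\[
\sum_cn_{1,c}n_{2,c}\le N\sum_c(n_{1,c}+n_{2,c})=2Nd .
\]
This proves (\ref{e8}) in all cases.

After a linear change of variables we may assume that
$V^{(i)}=\langle x_{i+1},\dots,x_N\rangle+T$. For $R=A$ this change can be taken symplectic, and so
is an automorphism of $A$, because $\omega$ is nondegenerate on each $V_0\cap V^{(2i)}$. Below, the
lexicographic order has $x_1>\dots>x_N$.

\medskip
{\bf Part (a).} Let $I\subset R^l$ be generated by the image of $\cI$ under $\hbar=1$. Compare
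monomials $x^\alpha\ep_v$ first by degree, then by $v$, then lexicographically. Since $H^l/\cI$ has
no $\hbar$-torsion, the top-degree forms of the elements of $I$ span $K\otimes_F\bar\cI$. So $U_1$
(if $l=1$) or $U_2$ (if $l\ge2$) has the same monomials as the lexicographic ideal $\Hdt(\fb)$.

Applying Lemma~\ref{comm}(ii) $p=N-3$ times gives an ideal in three variables which carries
$\cE_p$. By (\ref{e8}), $m\ge4\Delta_0^{1/2}$. By $(*)$ and Lemma~\ref{plane} of the Appendix,
$\Hdt(\fb)$ has a minimal generator of degree at least $m^2/4\ge\Delta_0$. The number of its minimal
generators is at least
\[
\tfrac1{40}m^2\log(m/8)\ge\tfrac25\Delta_0\log(\Delta_0^{1/2}/2)\ge\tfrac1{10}\Delta_0\log\Delta_0 .
\]

\medskip
{\bf Part (b).} Now $p=N-2$, and $|\cE_p|\ge\Delta_0^2$ by (\ref{e8}). Compare monomials first by
$v$, then lexicographically. The forms $u_E$, $E\in\cE_p$, lie in
$\langle x_N,\tau\rangle\setminus F\tau$. So their product $u$ has degree at least $\Delta_0^2$ in
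$x_N$.

Let $R=B$, and let $I$ be generated by the image of $\bar\cI$ under $\tau=1$. Apply
Lemma~\ref{comm}(ii) to $\fb$, $p$ times, and then Lemma~\ref{comm}(i). We get a nonzero homogeneous
ideal of $F[x_N,\tau]$ contained in $(u)$. The substitution $\tau=1$ commutes with the formation of
$\fb$ and of the partial elimination ideals of homogeneous ideals. By $(*)$, $\Hdt(I)$ has a minimal
generator of degree at least $\Delta_0^2$.

Let $R=A$. Regard $\hbar$ and $\tau$ as coefficients, and choose $0\ne g\in J$ with the least
leading monomial. Its successive leading coefficients with respect to $x_1,\dots,x_{N-2}$ lie in
$J',J'',\dots$. Each of them has least degree in the next variable within its ideal. By
Lemma~\ref{weyl}(ii), used $p$ times, and Lemma~\ref{weyl}(i), the symbol of the last one is
divisible by $u$. So $g$ has degree at least $\Delta_0^2$ in $x_1,\dots,x_N$.

Extend the scalars to $F(\hbar,\tau)$. Then $H$ becomes the Weyl algebra with generators $X_i$,
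$D_i/\hbar$. The element $g\ep_1$ has the least leading monomial in the module generated by $\cI$.
Such an element is unique up to a scalar, and a multiple of it belongs to every Janet basis. Fix a
Janet basis. By Buchberger's criterion, the fact that it is a Janet basis of this module is expressed
by finitely many identities. So substituting general elements of $F$ for $\hbar$ and $\tau$ turns it
into a Janet basis, with the same monomials, of a module $I\subset A^l$ generated in degrees $\le d$.
Its least element has degree at least $\Delta_0^2$ and occurs, up to a scalar, in every Janet basis
of $I$. This completes the proof of Theorem~\ref{t2}.

\section{A bound for all orders in the algebra of differential operators}\label{s8}

We prove Theorem~\ref{t3}. As in \cite{MM}, the idea is repeated squaring. Variable coefficients allow
us to spend only one variable on each squaring. We describe submodules by systems of linear
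differential equations, and call two systems equivalent if they have the same solutions in every
$B$-module. Recall that an element $z$ of such a module with $D_k^\mu z=0$ is uniquely a sum
$\sum_{i<\mu}X_k^iw_i/i!$ with $D_kw_i=0$. Each $w_i$ is obtained from $z$ by an operator in $X_k,D_k$
of order less than $\mu$.

Fix $d_0,l_0\ge1$. Put $m_0=d_0l_0$ and $m_k=m_{k-1}(m_{k-1}+1)$.

\begin{lem}\label{gadget}
For $0\le k<j\le n$ there is a system $\Sigma_{k,j}(w,w')$ of order $\le d_0$, in $w$, $w'$ and
$O_k(l_0)$ auxiliary unknowns $z$, which is equivalent to a system of the form
\[
D_1w=\dots=D_kw=0,\qquad w'=D_j^{m_k}w,\qquad z=P_zw\quad\text{for all }z .
\]
Here $P_z\in F[X_1,\dots,X_k][D_j]$ has order $\le m_k$ and degree $\le m_0$ in $X_1$.
\end{lem}

\begin{pf}
For $k=0$ take $z_{i+1}=D_j^{d_0}z_i$, $0\le i<l_0$, with $z_0=w$ and $z_{l_0}=w'$. For $k\ge1$ put
$\mu=m_{k-1}$. Using separate auxiliary unknowns in the two subsystems, take
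\begin{gather*}
\Sigma_{k-1,k}(u',0),\qquad\Sigma_{k-1,j}(u,u''),\qquad u=w+X_ku',\\
D_kw=D_kw'=0,\qquad D_ku=u''-X_k^\mu w'/\mu! .
\end{gather*}
The subsystems express their auxiliary unknowns through $u'$ and $u$. Apart from that, they say that
$D_1,\dots,D_{k-1}$ kill $u$ and $u'$, that $D_k^\mu u'=0$, and that $u''=D_j^\mu u$. So
$u=\sum_{i\le\mu}X_k^iw_i/i!$ with $w_0=w$ and $D_kw_i=0$. The last equation becomes
$w_{i+1}=D_j^\mu w_i$ for $i<\mu$, together with $w'=D_j^\mu w_\mu$. Hence $w_i=D_j^{\mu i}w$ and
$w'=D_j^{m_k}w$. Substitution gives operators $P_z$ of the required form. Conversely, these formulas
give a solution for every $w$ killed by $D_1,\dots,D_k$.
\end{pf}

Put $\mu=m_{n-3}$ and consider the system
\begin{gather*}
\Sigma_{n-3,n-2}(u',0),\qquad\Sigma_{n-3,n-1}(u,y),\qquad\Sigma_{n-3,n}(u,y'),\\
u=X_{n-2}u',\qquad y=D_{n-2}y' .
\end{gather*}
It has order $\le d_0$ and at most $\lambda l_0$ unknowns, where the integer $\lambda$ depends only on
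$n$. It says that $u=\sum_{i=1}^\mu X_{n-2}^iw_i/i!$, where $D_1,\dots,D_{n-2}$ kill the $w_i$ and
\begin{equation}\label{e9}
D_{n-1}^\mu w_i=D_n^\mu w_{i+1}\quad(0\le i\le\mu),\qquad w_0=w_{\mu+1}=0 .
\end{equation}
All unknowns are obtained from the $w_i$ by operators in $F[X_1,\dots,X_{n-2}][D_{n-1},D_n]$ of order
$\le\mu$ and degree $\le m_0$ in $X_1$.

By (\ref{e9}), $D_{n-1}^{\mu^2}$ and $D_n^{\mu^2}$ kill all $w_i$. So the module defined by the system
has finite dimension over $K$. For any $\xi\in F^n$, equations (\ref{e9}) have the solution
\[
w_i=\frac{(X_{n-1}-\xi_{n-1})^{\mu(\mu-i)}}{(\mu(\mu-i))!}\cdot
\frac{(X_n-\xi_n)^{\mu(i-1)}}{(\mu(i-1))!},\qquad1\le i\le\mu .
\]
It gives a nonzero polynomial solution of the whole system vanishing at $\xi$ to order at least
$\theta=\mu(\mu-2)$.

If $l\ge\lambda$, take $d_0=d$ and $l_0=\lfloor l/\lambda\rfloor$. If $l<\lambda$, take $l_0=1$ and
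$d_0=\lfloor d/(2\lambda+1)\rfloor$. In the second case $D_1^{d_0+1}$ kills all the unknowns
$z_1,\dots,z_{\lambda'}$, where $\lambda'\le\lambda$. We replace them by the single unknown
$z=\sum_iX_1^{(i-1)(d_0+1)}z_i$, subject to $D_1^{\lambda'(d_0+1)}z=0$. The $z_i$ are recovered from $z$
by operators of order less than $\lambda(d_0+1)$, so the new system has order $\le d$. It keeps the two
properties of the previous paragraph. In both cases add unknowns, set equal to zero, until there are
$l$ of them. We obtain $I\subset B^l$ with $\theta\ge c_n(dl)^{2^{n-2}}$ for large $dl$.

Fix any admissible order, and suppose that all monomials outside $\Hdt(I)$ have degree less than
$\theta$. Then the system expresses all derivatives of order $\theta$ through those of lower order,
with rational coefficients. Choose $\xi$ at which these coefficients are regular. A polynomial solution
vanishing to order $\theta$ at $\xi$ then has all derivatives zero there, a contradiction. So some
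monomial $D^\alpha\ep_v\notin\Hdt(I)$ has an exponent $\alpha_i\ge\theta/n$. Since $\dim_KB^l/I$ is
finite, a power of $D_i$ is a minimal generator of $U_v$. Its degree exceeds $\theta/n$. This proves
Theorem~\ref{t3}.

\section*{Appendix: Lexicographic initial ideals of points in the plane}

For generic points, the generic lexicographic initial ideal is a lex-segment ideal \cite{CS}. Our
points are special, and the ideal may have further, nonreduced components. We use instead the device of
Ein and Lazarsfeld \cite{EL} of differentiating a curve with a moving multiple point.

\begin{lem}\label{plane}
Let $\dim V=3$ and $T=0$, and let $\fb$ carry an $(m,\eta)$-web $\cE$ with $m\ge8$. For the
lexicographic order in general coordinates $x>y>z$, the ideal $\Hdt(\fb)$ has a minimal generator of
degree at least $m^2/4$. It has at least $\frac1{40}m^2\log(m/8)$ minimal generators.
\end{lem}

\begin{pf}
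The first assertion follows from Lemma~\ref{comm}(i) and $(*)$. For the second we may replace $\fb$ by
its primitive part $\fa$. The web defines a set $Z$ of at least $m^2/4$ points of ${\mathbb P}^2(F)$,
each lying on two of $m$ given lines. By B\'ezout's theorem, a curve of degree $j$ contains at most $jm$
of them. Let $1\le j\le m/8$, so that $jm\le|Z|/2$. The centre of projection is $o=(1:0:0)$.

{\it Step 1: a nonzero form $f$ of degree $s$ and $x$-degree $\le j$ which vanishes on $Z$ satisfies
$(2j+1)s\ge|Z|/2$.} The condition on the $x$-degree means that $f$ has multiplicity at least $s-j$ at
$o$. For fixed $s$ and $j$, the existence of $f$ is a closed condition on $o$. Only finitely many pairs
$(s,j)$ have to be excluded. So we may take $o$ to be the generic point $(\xi_1,\xi_2)$ of a fixed affine
chart, and work over the algebraic closure of $F(\xi_1,\xi_2)$.

The irreducible factors of $f$ not vanishing at $o$ have total degree $\le j$. So they account for at
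most $|Z|/2$ points. Let $C$ be any other factor, of degree $s'$ and multiplicity $\mu\ge1$ at $o$. Then
$s'-\mu\le j$. Apply $\partial/\partial\xi_i$ to the coefficients of $C$ in the fixed coordinates. The
resulting form of degree $s'$ vanishes on $Z\cap C$. Its part of order $\mu-1$ at $o$ is, up to sign,
the $i$-th partial derivative of the tangent cone of $C$. So for a suitable $i$ it has multiplicity
exactly $\mu-1$ at $o$, and is prime to $C$. B\'ezout's theorem gives
\[
|Z\cap C|\le s'^2-\mu(\mu-1)\le(2j+1)s' .
\]
Summing over the factors completes Step 1.

{\it Step 2.} Write $\fa_{[j]}=\psi\,{\mathfrak c}$, where ${\mathfrak c}\subset F[y,z]$ is the primitive
part. It has finite colength. Let $s_j$ be the least degree of a nonzero form in ${\mathfrak c}$. We claim
that $s_j\ge m^2/40j$.

Every $f\in\fa$ of $x$-degree $\le j$ is divisible by $\psi$, cf.\ \cite{Laz}. Indeed, let
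$\pi\in F[y,z]$ be irreducible and $O=F[y,z]_{(\pi)}$. Write $f=\pi^kf_1$ with $\pi\nmid f_1$. The finite
$O$-module $O[x]/(\fa O[x]:\pi^k)$ is killed by $f_1$. So it is generated by $1,\dots,x^{j-1}$ modulo
$\pi$, and hence is itself generated by them. Thus $\pi^k\in\fa_{[j]}O$, as required.

Further, $\psi$ vanishes at no point of $Z$. Indeed, the line $u_E=0$ meets the scheme of $\fa$ in one
point only, and the scheme is reduced there. So the localization of $S/\fa$ at $(u_E)\subset F[y,z]$ is
generated by $1$, and $\fa_{[1]}\not\subset(u_E)$.

There is a form $f\in\fa$ of $x$-degree $j$ and degree $\deg\psi+s_j+j$. Step 1 applied to $f/\psi$ gives
\[
s_j\ge\frac{m^2}{16j+8}-j\ge\frac{m^2}{24j}-\frac{m^2}{64j}\ge\frac{m^2}{40j}.
\]

{\it Step 3.} By Galligo's theorem (see \cite{Green}), in general coordinates $\Hdt(\fa)$ is strongly
stable: a monomial stays in it when one of its variables is replaced by a greater one. Hence
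$\Hdt(\fa_{[j]})$ is a power of $y$ times the strongly stable ideal $\Hdt({\mathfrak c})$. The latter has
finite colength and least degree $s_j$, so it has $s_j+1$ minimal generators. For each minimal generator
$w$ of $\Hdt(\fa_{[j]})$, the monomial $x^jw$ is a minimal generator of $\Hdt(\fa)$. Otherwise
$x^{j-1}w\in\Hdt(\fa)$, and replacing a variable of $w\ne1$ by $x$ would contradict the minimality of $w$.
So the number of minimal generators is at least
$\sum_{1\le j\le m/8}m^2/40j\ge\frac1{40}m^2\log(m/8)$.
\end{pf}

\end{document}
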